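\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the uniform Lieb-Thirring inequality
for the three dimensional Pauli operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\D}{{\cal D}}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Solovej bounded the sum of the negative eigenvalues of the
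three dimensional Pauli operator by an expression that is linear in the
strength of the magnetic field and depends on the field only locally. We give
a short, self-contained proof of their theorem. It yields a stronger
inequality, in which no derivative of the field appears, together with the
corresponding bound on the density of zero modes. The proof has two parts:

(i) a pointwise bound on low energy spinors, based on a commutator estimate
which shows that they cannot concentrate in a thin slab transversal to the
field;

(ii) Rumin's argument, which converts this bound into an eigenvalue estimate
without any localization of the operator.
\end{abstract}

\medskip\noindent
{\it Running title:} Short proof of a magnetic Lieb-Thirring inequality

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Notations}

Let $\bA\in C^1(\bR^3;\bR^3)$ be a vector potential and
$\bB=\nabla\times\bA$ its magnetic field. With
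$\bsigma=(\sigma^1,\sigma^2,\sigma^3)$ denoting the Pauli matrices, the magnetic
momentum and the Dirac operator on $L^2(\bR^3;\bC^2)$ are
\[
   \bPi:=-i\nabla+\bA\;,\qquad \D:=\bsigma\cdot\bPi\;.
\]
They satisfy the elementary identities
\begin{align}
   \D^2&=\bPi^2+\bsigma\cdot\bB\;, \label{eq:lich}\\
   \D(f\psi)&=f\D\psi-i(\bsigma\cdot\nabla f)\psi\;, \label{eq:leibniz}
\end{align}
where $f$ is a scalar Lipschitz function. We also recall that
$|(\bsigma\cdot\bv)z|=|\bv||z|$ for $\bv\in\bR^3$ and $z\in\bC^2$.
The operator $\D$ is essentially self-adjoint on $C_0^\infty$, and spinors in the
domain of $\D^2$ belong to $H^2_{loc}$, so they are continuous (see Section
\ref{sec:domain}).

For a real potential $V\in L^1_{loc}(\bR^3)$, the Pauli operator
\[
   H:=\D^2+V
\]
is defined by closing its quadratic form on $C_0^\infty(\bR^3;\bC^2)$. Its negative
eigenvalues are $e_1\le e_2\le\ldots$, and $[V]_-:=\max\{0,-V\}$.

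\subsection{Summary of previous results}

For a constant field, Lieb, Solovej and Yngvason \cite{LSY} extended the
Lieb-Thirring inequality \cite{LT} to
\begin{equation}\label{eq:LSY}
   \sum_j|e_j|\le c\int[V]_-^{5/2}+c\int|\bB|[V]_-^{3/2}\;.
\end{equation}
For a general field $\D$ may have a kernel \cite{LY}, and then a term linear in
$[V]_-$ is needed. In the early estimates, such as
\cite{E}, \cite{Sob}, \cite{BFFGS} and \cite{Sh}, the coefficient of this term is of
order $|\bB|^{3/2}$ for strong fields. With the help of derivatives of the field,
the exponent was lowered to $17/12$ in \cite{BFG} and, for potentials in
$W^{1,1}$, to $5/4$ in \cite{ES-99}.

Erd\H os and Solovej reached the optimal exponent $1$ in two papers.
The theorem of \cite{ES-04a}, which is our subject, applies to every $C^4$ field
and is {\it local}: the bound does not see the field far from the support of
$[V]_-$. Its proof occupies about seventy pages. It develops a localization
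scheme for the square of the resolvent, and it compares $\D$ with constant
field operators in curvilinear tubes around the field lines after a conformal
change of metric. We know of no other proof of this theorem.

The companion paper \cite{ES-04b} has a shorter argument, which extracts the
kinetic energy along the field lines and estimates the cube of the resolvent.
It proves a different inequality that is not local. There the field may not
vanish anywhere, and five derivatives of its direction must be bounded on all
of $\bR^3$.

The proof below recovers the full theorem of \cite{ES-04a}. In contrast to both
papers, it uses no partition of unity, no auxiliary magnetic field, no
resolvent and no frame adapted to the field lines. It does not rely on
(\ref{eq:LSY}) or on any other Lieb-Thirring inequality.

\subsection{Density of zero modes}

The mechanism is easiest to describe, informally, for a normalized zero mode
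$\psi$. Suppose that on a ball of radius one the field is close to $b\bn$, where
$b\gg1$ and $\bn$ is a fixed unit vector. By ellipticity, $|\psi(x)|^2$ is controlled
by its average over a ball of radius $\delta\sim b^{-1/2}$. This alone gives
$|\psi(x)|^2\le c\delta^{-3}\sim b^{3/2}$, so one factor of $\delta$ has to be gained.

The vector $(\psi,\bsigma\psi)$ has two meanings. As the {\it spin density}, it points
mostly along $-\bn$, because the opposite spin costs an energy of order $b$. As
the {\it current} of the Dirac equation, it is divergence free. Mass therefore flows
in one direction through the planes orthogonal to $\bn$, and it cannot pile up
near any one of them. A slab of width $\delta$ thus carries mass $O(\delta)$, which is
the missing factor. This reasoning tolerates a fixed relative deviation of
$\bB$ from $b\bn$, however large $b$ is. For this reason we need not follow the
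field lines or differentiate the field.

\subsection{Organization of the proof}

The lengthscales are defined in Section \ref{sec:scales} and the results are stated in
Section \ref{sec:main}. In Section \ref{sec:proof} we deduce them from a pointwise
bound on a single spinor, Theorem \ref{thm:point}. This deduction is Rumin's
argument \cite[Section 3.1]{R}, written in terms of the potential. In Section
\ref{sec:point} the pointwise bound is reduced to an estimate on the mass in a slab,
by means of a standard consequence of Kato's inequality \cite{K-72}. The slab
estimate, Proposition \ref{prop:slab}, is the new step, and it is proved in Section
\ref{sec:slab}. The Appendix contains the proofs of two standard facts.

Several other ideas have predecessors. The principle that only the direction
of the field needs care, while the other two can be treated crudely, is from
\cite{ES-04b}. That paper also contains a non-local version of the density bound
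(\ref{eq:density}). Tsai \cite{T} proved an analogue of Theorem \ref{thm:point} on
compact three-manifolds, for the field generated by a large multiple of a
smooth contact form. His proof also uses the smallness of one spin component
and the absence of concentration on transversal discs, which he combines with
the Cauchy integral formula. The one-way motion of the lowest Landau level is
well known in physics \cite{NN}, and our way of using it is a positive commutator
estimate in the tradition of Kato \cite{K-68} and Mourre \cite{M}.

\medskip

{\it Convention:} The letter $c$ stands for universal constants, not always the
same. Integrals without a domain are over $\bR^3$. We write $(\cdot,\cdot)$ and
$\langle\cdot,\cdot\rangle$ for the scalar products in $\bC^2$ and $L^2$, both linear in the
second argument. The $L^2$ norms over $\bR^3$ and over a set $U$ are $\|\cdot\|$ and
$\|\cdot\|_U$.

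\section{Lengthscales of the magnetic field}\label{sec:scales}

Our proof uses a single lengthscale.

\begin{definition}[Oscillation lengthscale]\label{def:ell}
A radius $r>0$ is {\bf admissible} at $x\in\bR^3$ if
\begin{equation}\label{eq:adm}
   |\bB(y)-\bB(x)|\le\tfrac18|\bB(x)|+r^{-2}
   \qquad\text{whenever}\quad |y-x|\le r\;.
\end{equation}
The {\bf oscillation lengthscale} $\ell(x)$ is the supremum of these radii.
\end{definition}

Small radii are admissible, so $0<\ell(x)\le\infty$, and we set $1/\infty=0$. Every
$r<\ell(x)$ is admissible at $x$. Since $\bB$ is continuous, the sets
$\{x:\ell(x)\ge r\}$ are closed, and so $\ell$ is measurable.

For $\bB\in C^4$, the theorem of \cite{ES-04a} is formulated with the following
scales. Let $B_L(x)$ and $b_L(x)$ be the maximum and the minimum of $|\bB(y)|$ over
$|y-x|\le L$, and put
\begin{align}
   L_m(x)&:=\sup\big\{L>0\;:\;B_L(x)\le L^{-2}\big\}\;,\label{eq:Lm}\\
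   L_v(x)&:=\sup\Big\{L\ge0\;:\;L^\gamma\sup_{|y-x|\le L}|\nabla^\gamma\bB(y)|\le b_L(x),
   \;\;\gamma=1,2,3,4\Big\}\;.\label{eq:Lv}
\end{align}
The {\bf combined lengthscale} is $L_c(x):=\max\{L_m(x),L_v(x)\}$.

\begin{proposition}[Comparison of lengthscales]\label{prop:scales}
If $\bB\in C^4(\bR^3;\bR^3)$, then $\ell\ge L_c/8$ everywhere.
\end{proposition}

\noindent
{\it Proof.} Let $L>0$ and $|y-x|\le L/8$. If $L$ lies in the set in (\ref{eq:Lm}), then
$|\bB(y)-\bB(x)|\le2L^{-2}\le(L/8)^{-2}$. If $L$ lies in the set in (\ref{eq:Lv}), then
the condition with $\gamma=1$ gives $|\bB(y)-\bB(x)|\le b_L(x)/8\le|\bB(x)|/8$. In both
cases $L/8$ is admissible at $x$. $\;\;\Box$

\section{Main Theorem}\label{sec:main}

\begin{theorem}[Uniform Lieb-Thirring inequality]\label{thm:main}
Let $\bA\in C^1(\bR^3;\bR^3)$, $\bB=\nabla\times\bA$, and let $V\in L^1_{loc}(\bR^3)$ be real.
The negative eigenvalues of $H=\D^2+V$ obey
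\begin{equation}\label{eq:main}
   \sum_j|e_j|\le c\int[V]_-^{5/2}+c\int|\bB|[V]_-^{3/2}
   +c\int(|\bB|+\ell^{-2})\ell^{-1}[V]_-\;.
\end{equation}
In particular, if $\bB\in C^4(\bR^3;\bR^3)$, then
\begin{equation}\label{eq:ES}
   \sum_j|e_j|\le c\int[V]_-^{5/2}+c\int|\bB|[V]_-^{3/2}
   +c\int(|\bB|+L_c^{-2})L_c^{-1}[V]_-\;.
\end{equation}
\end{theorem}

The proof also shows that, when the right side of (\ref{eq:main}) is finite, the
form of $H$ is semibounded and closable and the negative spectrum is discrete.

\begin{corollary}[Density of zero modes]\label{cor}
Let $\{u_j\}$ be an orthonormal basis of ${\rm Ker}\,\D$. Then for every $x\in\bR^3$
\[
   \sum_j|u_j(x)|^2\le c\big(|\bB(x)|+\ell(x)^{-2}\big)\ell(x)^{-1}\;.
\]
If $\bB\in C^4$, the same holds with $L_c$ in place of $\ell$.
\end{corollary}

{\it Remarks.} (i) The statements with $L_c$ are Theorem 3.1 and Corollary 3.2 of
\cite{ES-04a}. They follow from those with $\ell$ by Proposition \ref{prop:scales}, so
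from now on we work only with $\ell$.

(ii) The scale $\ell$ can be much larger than $L_c$. For
$\bB(x)=b\,(0,\frac1{16}\sin\omega x_1,1)$ with $b>0$ we have $\ell\equiv\infty$, so
(\ref{eq:main}) reduces to (\ref{eq:LSY}). On the other hand $L_c\le b^{-1/2}$ for large
$\omega$, and then the coefficient of $[V]_-$ in (\ref{eq:ES}) is of order $b^{3/2}$.

(iii) We do not claim to recover the non-local inequality of \cite{ES-04b}. It can
be better than (\ref{eq:main}) when the direction of the field is very regular but
its strength is not.

\section{Proof of the Main Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Density of low energy states}

The magnetic field enters the argument only through the following estimate,
which is proved in Sections \ref{sec:point} and \ref{sec:slab}.

\begin{theorem}[Pointwise bound]\label{thm:point}
Let $x\in\bR^3$ and $k>2/\ell(x)$. If $\psi$ is in the domain of $\D^2$ and
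\begin{equation}\label{eq:low}
   \|\psi\|\le1\;,\qquad\|\D\psi\|\le k\;,\qquad\|\D^2\psi\|\le k^2\;,
\end{equation}
then
\[
   |\psi(x)|^2\le c\,k\big(|\bB(x)|+k^2\big)\;.
\]
\end{theorem}

For $E\ge0$ let $P_E$ be the spectral projection of $\D^2$ onto $[0,E]$. Fix $x$, and let
$k>k_0:=\max\{E^{1/2},2/\ell(x)\}$. If $\|\psi\|\le1$, then $P_E\psi$ satisfies (\ref{eq:low}).
Hence each of the two components of $\psi\mapsto(P_E\psi)(x)$ is a linear functional on
$L^2$ whose squared norm is at most $ck(|\bB(x)|+k^2)$. We apply Bessel's inequality to
these two functionals and let $k\downarrow k_0$. For every orthonormal family $\{\psi_j\}$
this gives
\begin{equation}\label{eq:density}
   \sum_j|(P_E\psi_j)(x)|^2\le F(E,x)\;,
\end{equation}
where
\[
   F(E,x):=c\Big(E^{3/2}+|\bB(x)|E^{1/2}
   +\big(|\bB(x)|+\ell(x)^{-2}\big)\ell(x)^{-1}\Big)\;.
\]
The case $E=0$ is Corollary \ref{cor}.

\subsection{Separation into low and high energies}

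Put $W:=[V]_-$ and
\[
   I(W):=\int\int_0^{2W(x)}F(E,x)\,\rd E\,\rd x\;.
\]
Carrying out the $E$-integration, we see that $I(W)$ is bounded by the right side
of (\ref{eq:main}), which we may assume to be finite.

Let $\psi_1,\ldots,\psi_N\in C_0^\infty$ be orthonormal. Writing
$\psi_j=P_E\psi_j+(1-P_E)\psi_j$ and using (\ref{eq:density}), we get for all $E\ge0$ and all $x$
\begin{equation}\label{eq:split}
   \frac12\sum_{j=1}^N|\psi_j(x)|^2\le F(E,x)+\sum_{j=1}^N\big|((1-P_E)\psi_j)(x)\big|^2\;.
\end{equation}
(The last sum is continuous in $x$ and right continuous in $E$, so it is jointly
measurable.) We integrate (\ref{eq:split}) over $0\le E\le2W(x)$ and then over $x$. By
the spectral theorem $\int_0^\infty\|(1-P_E)\psi_j\|^2\,\rd E=\|\D\psi_j\|^2$, and therefore
\begin{equation}\label{eq:orth}
   \sum_{j=1}^N\int W|\psi_j|^2\le I(W)+\sum_{j=1}^N\|\D\psi_j\|^2\;.
\end{equation}

With $N=1$ and $2W$ in place of $W$, this shows that $W$ is form bounded relative to
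$\D^2$ with bound at most $\frac12$. So the form of $H$ is semibounded and closable. For
general $N$, (\ref{eq:orth}) and the variational principle show that the sum of the $N$
lowest min-max values of $H$ is at least $-I(W)$. As $N$ is arbitrary, the negative
spectrum is discrete and $\sum_j|e_j|\le I(W)$. $\;\;\Box$

\section{Pointwise bound: proof of Theorem \ref{thm:point}}\label{sec:point}

We use two estimates. The first is standard, and its proof is recalled in Section
\ref{sec:mean}. The second is proved in Section \ref{sec:slab}.

\begin{lemma}[Mean value inequality]\label{lemma:mean}
Let $U$ be the ball of radius $\delta$ about $x$, and let $\psi\in H^2_{loc}(\bR^3;\bC^2)$. Then
\[
   |\psi(x)|\le\delta^{-3/2}\|\psi\|_U+\delta^{1/2}\|\bPi^2\psi\|_U\;.
\]
\end{lemma}

\begin{proposition}[Mass in a slab]\label{prop:slab}
Let $b>0$, $\delta=(8/b)^{1/2}$, and let $\bn\in\bR^3$ be a fixed unit vector. Suppose that
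$\phi\in H^1(\bR^3;\bC^2)$ has compact support, and that $|\bB-b\bn|\le b/4$ on this support.
Then for every $x\in\bR^3$
\[
   \int_{|\bn\cdot(y-x)|\le\delta}|\phi(y)|^2\,\rd y
   \le3\Big(\delta^2\|\D\phi\|^2+8\delta\|\phi\|\,\|\D\phi\|\Big)\;.
\]
\end{proposition}

Let $x$, $k$ and $\psi$ be as in Theorem \ref{thm:point}. Define $b$ and $\delta>0$ by
\[
   b:=|\bB(x)|\;,\qquad\delta^{-2}:=\max\{k^2,b/8\}\;,
\]
and let $U$ be the ball of radius $\delta$ about $x$. Note that $k\delta\le1$. The radius $2/k$
is admissible at $x$, that is,
\begin{equation}\label{eq:osc}
   |\bB(y)-\bB(x)|\le\frac b8+\frac{k^2}4\qquad\text{for}\quad|y-x|\le\frac2k\;.
\end{equation}
In particular $|\bB|\le10\delta^{-2}$ on $U$. By (\ref{eq:lich}) and (\ref{eq:low}) we have
$\|\bPi^2\psi\|_U\le k^2+10\delta^{-2}\|\psi\|_U$, and Lemma \ref{lemma:mean} gives
\begin{equation}\label{eq:ell}
   |\psi(x)|\le11\,\delta^{-3/2}\|\psi\|_U+\delta^{1/2}k^2\;.
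\end{equation}
We claim that
\begin{equation}\label{eq:mass}
   \|\psi\|_U^2\le60\,k\delta\;.
\end{equation}

{\it Weak magnetic field, $b\le8k^2$.} Here $k\delta=1$, so (\ref{eq:mass}) follows from
$\|\psi\|\le1$.

\medskip

{\it Strong magnetic field, $b>8k^2$.} Here $\delta=(8/b)^{1/2}$. Set
\[
   \bn:=\bB(x)/b\;,\qquad
   \chi(y):=\min\big\{1,\max\{0,2-k|y-x|\}\big\}\;,\qquad\phi:=\chi\psi\;.
\]
By (\ref{eq:osc}), $|\bB-b\bn|\le b/4$ on the support of $\phi$. Since $|\nabla\chi|\le k$,
(\ref{eq:leibniz}) and (\ref{eq:low}) give $\|\phi\|\le1$ and $\|\D\phi\|\le2k$. The ball $U$ lies in
the slab $|\bn\cdot(y-x)|\le\delta$, and $\phi=\psi$ on $U$. Proposition \ref{prop:slab} thus yields
\[
   \|\psi\|_U^2\le3\,(4k^2\delta^2+16k\delta)\le60\,k\delta\;,
\]
which proves the claim.

\medskip

Finally we insert (\ref{eq:mass}) into (\ref{eq:ell}) and obtain
\[
   |\psi(x)|\le\big(88+(k\delta)^{3/2}\big)k^{1/2}\delta^{-1}\le89\,k^{1/2}(b+k^2)^{1/2}\;.
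   \qquad\Box
\]

\section{Mass in a slab: proof of Proposition \ref{prop:slab}}\label{sec:slab}

With $t(y):=\bn\cdot(y-x)/\delta$, define
\[
   w:=\frac1{\cosh t}\;,\qquad f:=\delta\tanh t\;,\qquad u:=w\phi\;.
\]
Then
\begin{equation}\label{eq:wf}
   0<w\le1\;,\qquad|\nabla w|\le\delta^{-1}w\;,\qquad|f|\le\delta\;,\qquad\nabla f=w^2\bn\;.
\end{equation}
We estimate $\langle u,(\bsigma\cdot\bn)u\rangle$ in two ways, first as a spin and then as a
current.

\medskip

{\it The spin.} Choose constant vectors $\bv_1,\bv_2$ such that $\bv_1,\bv_2,\bn$ is a
positively oriented orthonormal basis, and let $\Pi_j:=\bv_j\cdot\bPi$. Since
$[\Pi_1,\Pi_2]=-i\,\bn\cdot\bB$, we have the familiar bound (see \cite{AHS})
\[
   \bPi^2\ge\Pi_1^2+\Pi_2^2=(\Pi_1-i\Pi_2)^*(\Pi_1-i\Pi_2)+\bn\cdot\bB\ge\bn\cdot\bB\;.
\]
By (\ref{eq:lich}) it follows that $\D^2\ge\bn\cdot\bB+\bsigma\cdot\bB$ as forms on $C_0^\infty$, and by
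mollification also on compactly supported $H^1$ spinors. On the support of $u$ we
have $\bn\cdot\bB\ge\frac34b$ and $\bsigma\cdot\bB\ge b\,\bsigma\cdot\bn-\frac14b$. Hence
\[
   \|\D u\|^2\ge\frac b2\|u\|^2+b\,\langle u,(\bsigma\cdot\bn)u\rangle\;.
\]
On the other hand, (\ref{eq:leibniz}), (\ref{eq:wf}) and $\delta^2=8/b$ give
\[
   \|\D u\|^2\le2\|\D\phi\|^2+2\delta^{-2}\|u\|^2=2\|\D\phi\|^2+\frac b4\|u\|^2\;.
\]
We combine the two inequalities and multiply by $4/b$:
\begin{equation}\label{eq:spin}
   \|u\|^2\le\delta^2\|\D\phi\|^2-4\,\langle u,(\bsigma\cdot\bn)u\rangle\;.
\end{equation}

{\it The current.} By (\ref{eq:leibniz}) and (\ref{eq:wf}),
$w^2\,\bsigma\cdot\bn=\bsigma\cdot\nabla f=i[\D,f]$. Since $\D$ is symmetric,
\begin{equation}\label{eq:current}
   \big|\langle u,(\bsigma\cdot\bn)u\rangle\big|
   =\big|\langle\D\phi,f\phi\rangle-\langle f\phi,\D\phi\rangle\big|
   \le2\delta\|\phi\|\,\|\D\phi\|\;.
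\end{equation}

From (\ref{eq:spin}) and (\ref{eq:current}) we get
$\|w\phi\|^2\le\delta^2\|\D\phi\|^2+8\delta\|\phi\|\,\|\D\phi\|$. In the slab $|t|\le1$ we have
$w^2\ge(\cosh1)^{-2}>\frac13$, and the Proposition follows. $\;\;\Box$

\appendix
\section{Proof of the technical statements}

\subsection{The domain of the Dirac operator}\label{sec:domain}

Suppose that $\psi$ and the distribution $\D\psi$ are in $L^2_{loc}$. Then
$\bsigma\cdot\nabla(\chi\psi)\in L^2$ for every $\chi\in C_0^\infty$. The Fourier transform and the
identity $|(\bsigma\cdot\bv)z|=|\bv||z|$ show that $\psi\in H^1_{loc}$.

Suppose next that $\psi,\D\psi\in L^2$, and let $\chi\in C_0^\infty$ equal $1$ near the origin. By
(\ref{eq:leibniz}), $\chi(\cdot/R)\psi\to\psi$ in the graph norm of $\D$ as $R\to\infty$. Each of these
compactly supported $H^1$ spinors is in turn the graph norm limit of its
mollifications. So the adjoint of $\D|_{C_0^\infty}$ equals its closure, which is essential
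self-adjointness.

If $\psi$ is in the domain of $\D^2$, the first paragraph applies to both $\psi$ and $\D\psi$.
As $\bA\in C^1$, we get $\bsigma\cdot\nabla(\chi\psi)\in H^1$ for every $\chi\in C_0^\infty$. Thus
$\psi\in H^2_{loc}$, and $\psi$ is continuous by the Sobolev embedding.

\subsection{Proof of the mean value Lemma \ref{lemma:mean}}\label{sec:mean}

Both sides of the inequality are continuous in the norm of $H^2(U)$, so we may take
$\psi$ smooth. For $\e>0$ let $g:=(|\psi|^2+\e^2)^{1/2}$. Differentiating $g^2$ gives
\[
   g\nabla g={\rm Re}\,(\psi,i\bPi\psi)\;,\qquad
   g\Delta g+|\nabla g|^2=|\bPi\psi|^2-{\rm Re}\,(\psi,\bPi^2\psi)\;.
\]
The first identity implies $|\nabla g|\le|\bPi\psi|$. The second then gives Kato's inequality
$-\Delta g\le|\bPi^2\psi|$. For $0<s<\delta$, Green's formula on the ball of radius $s$ reads
\[
   g(x)=\frac1{4\pi s^2}\int_{|y-x|=s}g\,\rd S
   +\frac1{4\pi}\int_{|y-x|<s}\Big(\frac1{|y-x|}-\frac1s\Big)(-\Delta g)(y)\,\rd y\;.
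\]
The kernel in the last integral lies between $0$ and $|y-x|^{-1}$. We insert Kato's
inequality, average over $s$ with the weight $3s^2\delta^{-3}\,\rd s$, and let $\e\to0$. The
result is
\[
   |\psi(x)|\le\frac3{4\pi\delta^3}\int_U|\psi|+\int_U\frac{|\bPi^2\psi(y)|}{4\pi|y-x|}\,\rd y
   \le\Big(\frac3{4\pi\delta^3}\Big)^{1/2}\|\psi\|_U
   +\Big(\frac\delta{4\pi}\Big)^{1/2}\|\bPi^2\psi\|_U\;,
\]
where the last step is Schwarz' inequality. $\;\;\Box$

\begin{thebibliography}{BFFGSS}

\bibitem[AHS]{AHS} J. Avron, I. Herbst and B. Simon: {\sl Schr\"odinger operators
with magnetic fields. I. General interactions}, Duke Math. J. {\bf 45}, 847--883 (1978)

\bibitem[BFFGS]{BFFGS} L. Bugliaro, C. Fefferman, J. Fr\"ohlich, G. M. Graf and
J. Stubbe: {\sl A Lieb-Thirring bound for a magnetic Pauli Hamiltonian},
Commun. Math. Phys. {\bf 187}, 567--582 (1997)

\bibitem[BFG]{BFG} L. Bugliaro, C. Fefferman and G. M. Graf: {\sl A Lieb-Thirring
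bound for a magnetic Pauli Hamiltonian, II}, Rev. Mat. Iberoamericana {\bf 15},
593--619 (1999)

\bibitem[E]{E} L. Erd\H os: {\sl Magnetic Lieb-Thirring inequalities},
Commun. Math. Phys. {\bf 170}, 629--668 (1995)

\bibitem[ES-99]{ES-99} L. Erd\H os and J. P. Solovej: {\sl Semiclassical eigenvalue
estimates for the Pauli operator with strong non-homogeneous magnetic fields.
I. Non-asymptotic Lieb-Thirring type estimate}, Duke Math. J. {\bf 96}, 127--173 (1999)

\bibitem[ES-04a]{ES-04a} L. Erd\H os and J. P. Solovej: {\sl Uniform Lieb-Thirring
inequality for the three dimensional Pauli operator with a strong non-homogeneous
magnetic field}, Ann. Henri Poincar\'e {\bf 5}, 671--741 (2004); arXiv:math-ph/0304017

\bibitem[ES-04b]{ES-04b} L. Erd\H os and J. P. Solovej: {\sl Magnetic Lieb-Thirring
inequalities with optimal dependence on the field strength}, J. Stat. Phys.
{\bf 116}, 475--506 (2004); arXiv:math-ph/0306066

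\bibitem[K-68]{K-68} T. Kato: {\sl Smooth operators and commutators},
Studia Math. {\bf 31}, 535--546 (1968)

\bibitem[K-72]{K-72} T. Kato: {\sl Schr\"odinger operators with singular potentials},
Israel J. Math. {\bf 13}, 135--148 (1972)

\bibitem[LSY]{LSY} E. H. Lieb, J. P. Solovej and J. Yngvason: {\sl Asymptotics of
heavy atoms in high magnetic fields: II. Semiclassical regions},
Commun. Math. Phys. {\bf 161}, 77--124 (1994)

\bibitem[LT]{LT} E. H. Lieb and W. Thirring: {\sl Inequalities for the moments of the
eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev
inequalities}. In: Studies in Mathematical Physics, Princeton University Press,
269--303 (1976)

\bibitem[LY]{LY} M. Loss and H.-T. Yau: {\sl Stability of Coulomb systems with magnetic
fields: III. Zero energy bound states of the Pauli operator},
Commun. Math. Phys. {\bf 104}, 283--290 (1986)

\bibitem[M]{M} E. Mourre: {\sl Absence of singular continuous spectrum for certain
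self-adjoint operators}, Commun. Math. Phys. {\bf 78}, 391--408 (1981)

\bibitem[NN]{NN} H. B. Nielsen and M. Ninomiya: {\sl The Adler-Bell-Jackiw anomaly and
Weyl fermions in a crystal}, Phys. Lett. B {\bf 130}, 389--396 (1983)

\bibitem[R]{R} M. Rumin: {\sl Balanced distribution-energy inequalities and related
entropy bounds}, Duke Math. J. {\bf 160}, 567--597 (2011); arXiv:1008.1674

\bibitem[Sh]{Sh} Z. Shen: {\sl On the moments of negative eigenvalues for the Pauli
operator}, J. Diff. Eq. {\bf 149}, 292--327 (1998) and {\bf 151}, 420--455 (1999)

\bibitem[Sob]{Sob} A. Sobolev: {\sl Lieb-Thirring inequalities for the Pauli operator
in three dimensions}, IMA Vol. Math. Appl. {\bf 95}, 155--188 (1997)

\bibitem[T]{T} C.-J. Tsai: {\sl Dirac spectral flow on contact three manifolds I:
eigensection estimates and spectral asymmetry}, arXiv:1307.4604 (2013)

\end{thebibliography}
\end{document}
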